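\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{From Woodall's impossibility theorem to a characterization:\\ axiomatizing binary agenda voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Woodall's Theorem [D.~R.~Woodall, Discrete Mathematics 66 (1987) 209--211] says that a voting method extending Plurality cannot combine monotonicity and the mutual majority criterion with later-no-harm and later-no-help. We determine which methods do have these four properties. For any number of alternatives and any odd number of voters from seven upward, the resolute ones are exactly the \textit{binary agenda methods}: split the alternatives in two according to a fixed tree, let each voter vote for the side containing her favorite, and continue on the side that wins. Neither anonymity nor neutrality is assumed. For three alternatives we also find all methods that use lotteries, and we show that the conflict with equal treatment of alternatives persists until the mutual majority quota is raised to two thirds.
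\end{abstract}

\section{Introduction}

Two guarantees are commonly offered in favor of Instant Runoff Voting. A voter's later preferences can neither harm nor help the alternatives she ranks above them, and a majority that ranks some group of alternatives above all others obtains a winner from that group. The familiar cost is a failure of monotonicity (Smith 1973): gaining support can turn a winner into a loser. Woodall (1987) proved that this cost is unavoidable for methods that agree with Plurality when voters state only first preferences. He later treated methods that are symmetric in voters and alternatives and rarely tie (Woodall 1997). These theorems leave open what the two guarantees and monotonicity imply by themselves. In this paper we answer that question completely for resolute methods and odd electorates of at least seven voters, with any number of alternatives.

The answer is a class of procedures that comes from legislatures. A \textit{binary agenda} repeatedly divides the remaining alternatives into two parts, and a majority vote decides which part remains. Voting is sincere in the sense of Farquharson (1969) when each voter supports the part containing her favorite remaining alternative. Examples include the successive procedure of many European parliaments (Rasch 2000) and the procedure of choosing first between two parties and then among the winning party's candidates. Our axioms make no reference to stages or to groups of similar alternatives, yet they force a fixed tree of this kind.\footnote{The closest characterizations known to us concern \textit{sophisticated} voting on agendas and use axioms that compare different sets of available alternatives (Apesteguia et al.\ 2014, Horan 2021). We keep the voters and alternatives fixed and vary only the ballots. Freeman et al.\ (2014) characterize Instant Runoff within the class of runoff rules, whereas we do not presuppose any sequential form.}

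Section \ref{Prelim} introduces the axioms, and Section \ref{Main} proves the characterization. Section \ref{Indep} shows that each axiom is needed, Section \ref{Beyond} turns to lotteries, and Section \ref{Concl} concludes. The Appendix treats weaker majority requirements.

\section{Preliminaries}\label{Prelim}

Fix a finite set $X$ of at least three \textit{alternatives} and a set $V$ of $n=2h+1$ \textit{voters}, where $h\geq 3$. A \textit{ballot} is a linear order of $X$, written as a list from best to worst. A \textit{profile} assigns a ballot to each voter. A \textit{majority} is a set of at least $h+1$ voters, and $x$ \textit{beats} $y$ if a majority ranks $x$ above $y$. A \textit{voting method} $p$ assigns to each profile $\mathbf P$ a probability distribution $(p_x(\mathbf P))_{x\in X}$. It is \textit{resolute} if it always gives some alternative probability $1$. In that case we write $F(\mathbf P)$ for the winner.

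The following axioms, for which see Woodall (1994, 1997), express the properties discussed above.

\begin{definition}\label{Axioms} Let $p$ be a voting method.
\begin{enumerate}
\item $p$ satisfies \textit{monotonicity} if moving $x$ up on a ballot, without changing the order of the other alternatives, never decreases $p_x$.
\item $p$ satisfies \textit{tail independence} if rearranging the alternatives below $x$ on a ballot never changes $p_x$.
\item $p$ satisfies \textit{mutual majority} if, whenever all voters in some majority rank every member of a nonempty set $S$ above every nonmember, $\sum_{x\in S}p_x=1$.
\end{enumerate}
\end{definition}

\begin{remark}\label{Truncated} Woodall allows truncated ballots. His \textit{later-no-harm} and \textit{later-no-help} say that adding further alternatives to the end of a ballot does not decrease, respectively increase, the chance of an alternative already listed. Two complete ballots that agree down to $x$ extend the same truncated ballot. Hence a method with both properties is tail independent on complete ballots, and our results describe its behavior there. In the theory of random assignment, the analogous condition is called upper invariance (Mennle and Seuken 2021).
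\end{remark}

The first two axioms will usually be used together. To \textit{promote} $x$ on a ballot is to replace that ballot by one on which the list of alternatives above $x$ is an initial segment, possibly all, of the old list above $x$. The order below $x$ is arbitrary.

\begin{lemma}\label{Promote} Under monotonicity and tail independence, promoting $x$ never decreases $p_x$.
\end{lemma}
\begin{proof} Move $x$ up to its new position, and then rearrange the alternatives below it.\end{proof}

With three alternatives, tail independence also makes the effects of different groups of voters additive. Arguments of this type go back to Gibbard (1977). A \textit{$y$-voter} is a voter who ranks $y$ first.

\begin{lemma}\label{Additive} Let $X=\{x,y,z\}$, let $p$ be tail independent, and fix every voter's first choice. A change in the second choices of the $y$-voters changes $p_x$ and $p_z$ by opposite amounts, and these amounts do not depend on the second choices of the other voters.
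\end{lemma}
\begin{proof} The change leaves $p_y$ fixed, so its effects on $p_x$ and $p_z$ are opposite. The effect on $p_x$ does not depend on the second choices of the $x$-voters, since $p_x$ itself does not. Likewise the effect on $p_z$ does not depend on those of the $z$-voters. So the common amount depends on neither.\end{proof}

\section{Main result}\label{Main}

An \textit{agenda} is a rooted binary tree whose leaves are the alternatives. We identify each node with the set of leaves below it, so the root is $X$ and each internal node is the disjoint union of its two children. The associated \textit{agenda method} starts at the root. At an internal node $R$, each voter votes for the child containing her favorite member of $R$, and the method moves to the child that receives a majority. The leaf reached is the winner. For example, if $\{a,b,c,d\}$ splits into $\{a,b\}$ and $\{c,d\}$, then $a$ wins just in case a majority ranks $a$ or $b$ first and $a$ beats $b$.

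\begin{fact}\label{AgendaFact1} Every agenda method satisfies monotonicity and tail independence.
\end{fact}
\begin{proof} An alternative $x$ wins if and only if, at each internal node $R$ containing $x$, a majority votes for the child containing $x$. Rearranging the alternatives below $x$ does not alter a voter's favorite in $R$. Moving $x$ up either leaves that favorite unchanged or makes it $x$.\end{proof}

\begin{fact}\label{AgendaFact2} Every agenda method satisfies mutual majority.
\end{fact}
\begin{proof} Suppose a majority ranks $S$ on top. At any node meeting $S$, each member of that majority votes for a child meeting $S$. If only one child meets $S$, it is therefore chosen. So every node visited meets $S$.\end{proof}

Our main theorem is the converse.

\begin{theorem}\label{MainThm} Let the number of voters be odd and at least seven. For a resolute voting method $F$, the following are equivalent:
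\begin{enumerate}
\item $F$ satisfies monotonicity, tail independence, and mutual majority;
\item $F$ is an agenda method.
\end{enumerate}
\end{theorem}

We first solve the case of three alternatives, allowing lotteries. We then show that the restrictions of $F$ to triples fit together into a tree, and finally that $F$ follows this tree in every profile.

Call a profile \textit{contested} if no alternative is ranked first by a majority. Let $A_x$ be the set of $x$-voters. Given numbers $(\lambda_i)_{i\in V}$, write $\lambda(A)=\sum_{i\in A}\lambda_i$.

\begin{proposition}\label{Three} Let $|X|=3$. A voting method satisfies the axioms of Definition \ref{Axioms} if and only if there are numbers $(\beta_x)_{x\in X}$ and nonnegative numbers $(\lambda_i)_{i\in V}$ with
\[\sum_{x\in X}\beta_x=1+\lambda(V)\qquad\text{and}\qquad \beta_x\geq\lambda(A)\ \text{ whenever }|A|=h,\]
such that the method works as follows. An alternative ranked first by a majority wins. In a contested profile, one alternative is discarded, $x$ being discarded with probability $\beta_x-\lambda(A_x)$, and of the other two, the one that beats the other wins.
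\end{proposition}

\begin{proof} Suppose $p$ satisfies the axioms. By mutual majority, only contested profiles need be considered. Call a partition $\mathcal A=(A_x)_{x\in X}$ of $V$ contested if each part has at most $h$ voters. Any two parts then form a majority. Throughout, $x,y,z$ denote the three alternatives in any order.

Step 1: for each contested partition there are probabilities $e_x,e_y,e_z$ summing to $1$ such that
\begin{equation}\label{Elim} p_x=e_y\cdot\mathbf 1[x\text{ beats }z]+e_z\cdot\mathbf 1[x\text{ beats }y].\end{equation}
Let $B_y$ denote the ballots of the $y$-voters. If all $y$-voters and $z$-voters rank $x$ last, then $p_x=0$ by mutual majority. By Lemma \ref{Additive}, we can therefore write $p_x=g_{yx}(B_y)+g_{zx}(B_z)$, where $g_{yx}$ vanishes when all $y$-voters rank $x$ last, and where $g_{yx}(B_y)+g_{yz}(B_y)$ is a constant $e_y$. Adding the three probabilities gives $e_x+e_y+e_z=1$.

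Whether $x$ beats $z$ depends only on $B_y$. Suppose it does, and let all $x$-voters rank $z$ last. Then a majority ranks $z$ last, so $0=p_z=g_{yz}(B_y)$, and hence $g_{yx}(B_y)=e_y$. Symmetrically, $g_{yx}(B_y)=0$ if $z$ beats $x$. This proves (\ref{Elim}). If all $y$-voters rank $x$ second and all $z$-voters rank $x$ last, then $p_x=e_y$, so $e_y\geq0$.

Step 2: if $\mathcal A$ and $\mathcal A'$ are contested and $\mathcal A'$ results from moving a voter $i$ from $A_y$ to $A_x$, then
\begin{equation}\label{Move} e_y(\mathcal A')\geq e_y(\mathcal A)\qquad\text{and}\qquad e_z(\mathcal A')=e_z(\mathcal A).\end{equation}
Note that $|A_x|+1\leq h$. First let all $y$-voters rank $x$ second and all $z$-voters rank $x$ last. Both before and after $i$ moves $x$ to the top, $x$ beats $z$ but not $y$. Monotonicity and (\ref{Elim}) give the inequality for $e_y$. Next let $i$ be the only $y$-voter who ranks $x$ second, and let all $z$-voters rank $x$ second. Both before and after the move, $x$ beats $y$ but not $z$, so $e_z(\mathcal A')\geq e_z(\mathcal A)$. Exchanging the roles of $x$ and $y$ gives the reverse inequality.

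Step 3: $e_x=\beta_x-\lambda(A_x)$. If $|A_z|\geq2$, then $|A_x|$ can take at least two consecutive values, so any two contested partitions with this $A_z$ are connected by moves between $A_x$ and $A_y$. By (\ref{Move}), $e_z=\varphi_z(A_z)$ for some function $\varphi_z$ on sets of sizes $2,\dots,h$.

For $i\notin A$ and $2\leq|A|\leq h-1$, let $d_x(i,A)=\varphi_x(A)-\varphi_x(A\cup\{i\})$. Take disjoint $A,B\subseteq V\setminus\{i\}$ with $|A|=h-1$ and $2\leq|B|\leq h-1$, and let $C$ be the rest of $V\setminus\{i\}$. Then $2\leq |C|\leq h-1$. Comparing the partitions $(A\cup\{i\},B,C)$ and $(A,B\cup\{i\},C)$ gives
\[d_x(i,A)=d_y(i,B).\]
Any two $(h-1)$-subsets of $V\setminus\{i\}$ that differ in one element are disjoint from a common $B$, and every admissible $B$ is disjoint from some $A$. Hence all the numbers $d_x(i,A)$ have a single value $\lambda_i$, which is nonnegative by (\ref{Move}).

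It follows that $\varphi_x(A)+\lambda(A)$ is a constant $\beta_x$. A partition with parts of sizes $h$, $h-1$, $2$ shows that $\sum_x\beta_x=1+\lambda(V)$. If $|A_z|=1$, the other two parts have size $h$, so again $e_z=1-e_x-e_y=\beta_z-\lambda(A_z)$. Finally, $e_x\geq0$ gives $\beta_x\geq\lambda(A)$ for $|A|=h$.

Conversely, consider a method of the stated form. The discarding probabilities are nonnegative and sum to $1$. By (\ref{Elim}), $p_x$ does not depend on the second choices of the $x$-voters. An alternative ranked last by a majority beats nobody and cannot win, which with the first clause of the method gives mutual majority. Moving $x$ up can only improve its pairwise comparisons, and between contested profiles it decreases neither $e_y$ nor $e_z$. In the remaining cases $p_x=0$ before the move or $p_x=1$ after it. So the method is monotonic.
\end{proof}

\begin{corollary}\label{Outsider} If $|X|=3$ and a resolute method satisfies the axioms, then the same alternative is discarded in every contested profile.
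\end{corollary}
\begin{proof} Each $e_y$ is a value of some $p_x$, so it is $0$ or $1$. Hence each $\lambda_i$ is $0$ or $1$. With $L=\lambda(V)$, we have $3\min(L,h)\leq\sum_x\beta_x=1+L$. This is impossible for $1\leq L\leq h$. For $L>h$ it gives $3h\leq 2h+2$, contrary to $h\geq3$. So $L=0$, and one $\beta_x$ is $1$ while the others are $0$.\end{proof}

For the rest of this section, let $F$ be a resolute method on $X$ satisfying the axioms. For a three-element set $T\subseteq X$, let $F_T$ be the method on $T$ obtained by placing the other alternatives at the bottom of every ballot. The winner is in $T$ by mutual majority, and by tail independence it does not depend on the order at the bottom. Clearly $F_T$ inherits the axioms. We call the alternative that it discards the \textit{outsider} of $T$, and we write $xy|z$ if $z$ is the outsider of $\{x,y,z\}$.

\begin{lemma}\label{Reduce} Let $x,s,v$ be distinct. Suppose $F(\mathbf P)=v$, some $h$ voters rank $x$ first, and some voter ranks $s$ first. Then:
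\begin{enumerate}
\item[(a)] $v$ is not the outsider of $\{x,s,v\}$;
\item[(b)] if those $h$ voters all rank $s$ second, then $s$ is the outsider of $\{x,s,v\}$.
\end{enumerate}
\end{lemma}
\begin{proof} Promote $v$ to second place for the one $s$-voter and for the $h$ $x$-voters, and to first place for the remaining $h$ voters. We may do so in such a way that $\{x,s,v\}$ is on top of every ballot. The new profile is contested and $v$ still wins, which proves (a). For (b), promote $v$ only to third place for the $h$ $x$-voters. Then $s$ beats $v$ and yet $v$ wins, so $x$ is not the outsider either.\end{proof}

\begin{lemma}\label{Four} For distinct $a,b,c,d$, if $ab|c$, then $ab|d$ or $ad|c$.
\end{lemma}
\begin{proof} Let $\mathbf P(x;s_1,s_2,s_3)$ be any profile in which $h$ ballots begin $x,s_1,s_2,s_3$, while the other $h+1$ ballots have $\{s_1,s_2,s_3\}$ on top, each $s_j$ being first on at least one of them. By mutual majority, its winner is one of the $s_j$.

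We first show that for distinct $x,r,s,t$,
\begin{equation}\label{Trans} xr|s\ \text{ and }\ xs|t\quad\text{imply}\quad xr|t.\end{equation}
By Lemma \ref{Reduce}(a), neither $s$ nor $t$ wins in $\mathbf P(x;t,r,s)$. So $r$ wins, and Lemma \ref{Reduce}(b) gives $xr|t$.

Now suppose that $ab|c$ holds but $ab|d$ and $ad|c$ both fail. By (\ref{Trans}), $ad|b$ would imply $ad|c$, so we must have $bd|a$. Similarly $ac|d$ would imply $ab|d$, so we must have $cd|a$. Applying (\ref{Trans}) to $bd|a$ and $ba|c$ gives $bd|c$.

In $\mathbf P(c;a,b,d)$, $a$ loses by Lemma \ref{Reduce}(a) and $cd|a$, while $b$ loses by Lemma \ref{Reduce}(b) and $ab|c$. So $d$ wins. Fix a voter $i$ who ranks $b$ first, and promote $d$ to first place for the $h$ voters other than $i$ who do not rank $c$ first. Then $d$ still wins, so $b$ loses. By tail independence, $b$ also loses after we change the ballot of $i$ to begin $b,a,c$.

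Now $h+1$ voters rank $\{a,b,c\}$ on top, so the winner is $a$ or $c$. But $h$ voters rank $c$ first and some voter ranks $d$ first, so $a$ loses by Lemma \ref{Reduce}(a) and $cd|a$. Also $h$ voters rank $d$ first and $i$ ranks $b$ first, so $c$ loses by Lemma \ref{Reduce}(a) and $bd|c$. This is a contradiction.\end{proof}

The condition in Lemma \ref{Four} is an axiom for the C-relations of Adeleke and Neumann (1998), and it is well known that such relations describe rooted trees. We give the short argument for the finite case.

\begin{lemma}\label{Tree} There is an agenda such that, whenever $A$ and $B$ are the two children of a node, in either order, we have $aa'|b$ for all distinct $a,a'\in A$ and all $b\in B$.
\end{lemma}
\begin{proof} It suffices to split an arbitrary $R\subseteq X$ with $|R|\geq2$ in this way and then recurse. Call a nonempty $A\subsetneq R$ \textit{closed} if $aa'|b$ for all distinct $a,a'\in A$ and all $b\in R\setminus A$. Singletons are closed. Let $A$ be a maximal closed set, and suppose that $R\setminus A$ is not closed. Then $ab|b'$ for some $a\in A$ and distinct $b,b'\in R\setminus A$. The set
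\[A'=\{a\}\cup\{c\in R\setminus\{a,b'\}: ac|b'\}\]
contains $A\cup\{b\}$ and omits $b'$. We show that it is closed, contradicting maximality.

Let $d\in R\setminus A'$. For $c\in A'\setminus\{a\}$ we have $ac|d$. This is immediate if $d=b'$, and otherwise it follows from Lemma \ref{Four}, since $ad|b'$ fails. For distinct $c,c'\in A'\setminus\{a\}$, suppose $cc'|d$ fails. Then Lemma \ref{Four} applied to $ca|d$ gives $ca|c'$, and applied to $c'a|d$ it gives $c'a|c$. These are incompatible.\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}] Facts \ref{AgendaFact1} and \ref{AgendaFact2} show that 2 implies 1. For the converse, take the agenda of Lemma \ref{Tree}. Say that a profile \textit{leads to} a node if the agenda method visits that node. We prove, by induction from the root, that $F(\mathbf P)\in R$ whenever $\mathbf P$ leads to $R$. At the leaves this is the theorem.

Assume the statement for a node $R$ with children $A$ and $B$, and let $\mathbf P$ lead to $A$. Suppose for contradiction that $F(\mathbf P)=b\in B$. Put $E=X\setminus R$. A voter's \textit{prefix} is the list of alternatives that she ranks above her favorite member of $R$. Her votes at the proper ancestors of $R$ are determined by her prefix. Shortening the prefix to an initial segment can only turn these votes toward $R$. Hence the inductive hypothesis gives:
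\begin{itemize}
\item[($*$)] if every voter's prefix in $\mathbf Q$ is an initial segment of her prefix in $\mathbf P$, then $F(\mathbf Q)\in R$.
\end{itemize}

Choose a set $I$ of $h+1$ voters whose favorites in $R$ lie in $A$, and let $J$ be the other $h$ voters. For $i\in I$, let $\pi_i$ be her prefix in $\mathbf P$ and $s_i\in A$ her favorite in $R$. Let $\mathcal C$ be the class of profiles in which
\begin{itemize}
\item every voter in $J$ ranks $b$ first,
\item the ballot of each $i\in I$ begins with $\pi_i,s_i$, and
\item $B\setminus\{b\}$ is at the bottom of every ballot.
\end{itemize}
By ($*$) and mutual majority, every profile in $\mathcal C$ has its winner in $A\cup\{b\}$. Promoting $b$ in $\mathbf P$ shows that $b$ wins in some profile in $\mathcal C$.

\textit{Claim.} If $i\in I$, $\mathbf Q\in\mathcal C$, and all voters in $J$ rank $s_i$ second in $\mathbf Q$, then $F(\mathbf Q)\in\{b,s_i\}$.

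The Claim completes the proof, as follows. By tail independence, whether $b$ wins in a profile in $\mathcal C$ does not depend on the ballots of $J$. Nor does it depend on the ballot of any $i\in I$. Indeed, we may let $J$ rank $s_i$ second. Then $b$ wins just in case $s_i$ does not, and whether $s_i$ wins is unaffected by how $i$ continues her ballot. Thus $b$ wins throughout $\mathcal C$. But $\mathcal C$ contains a profile in which all of $I$ rank $E\cup A$ on top, and there mutual majority excludes $b$.

To prove the Claim, write $s=s_i$ and suppose that $F(\mathbf Q)=v\in A\setminus\{s\}$. By promoting $v$, we see that $v$ wins in every profile whose ballots begin as follows:
\begin{equation}\label{Shape} J:\ b,s,v\qquad\qquad i:\ \pi_i,s,v\qquad\qquad I\setminus\{i\}:\ v.\end{equation}
Let $T=\{b,s,v\}$. By Lemma \ref{Tree}, $b$ is the outsider of $F_T$. Because of the prefix $\pi_i$, we need a second method $G$ on $T$. Given a profile on $T$, expand each ballot $x,y,z$ to the ballot
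\[\pi,\ x,\ E\setminus\pi,\ y,\ z,\ R\setminus T\]
on $X$. Here $\pi=\pi_i$ for voter $i$, $\pi$ is empty for all other voters, and the sets are listed in a fixed order. Let $G$ select the winner under $F$ of the expanded profile. This winner lies in $T$ by ($*$) and mutual majority.

Moving an alternative up on a ballot on $T$ promotes it on the expanded ballot, and exchanging $y$ and $z$ changes only the part below $x$. A voter who ranks a nonempty $S\subseteq T$ on top ranks $E\cup S$ on top after expansion. Hence $G$ satisfies all three axioms, and by Corollary \ref{Outsider} it always discards the same alternative in contested profiles.

We check that this alternative is $b$. Let $x$ be either of the two alternatives that $G$ does not discard. Take a contested profile on $T$ in which $i$ ranks $x$ first and everyone ranks $x$ first or second. Then $x$ beats both rivals, so $G$ selects $x$. In the expanded profile, promote $x$ to first place for $i$, and to the place just after the first choice for each voter who ranks $x$ second in $T$. Arranging the alternatives below $x$ suitably, we obtain a contested profile with $T$ on top of every ballot in which $x$ wins. So $x$ is not the outsider of $F_T$, that is, $x\neq b$.

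Finally, let $J$ submit $b,s,v$, let $i$ submit $s,v,b$, and let $I\setminus\{i\}$ submit $v,s,b$. This profile is contested and $s$ beats $v$, so $G$ selects $s$. Promoting $s$ on the expanded ballots of $J\cup\{i\}$ yields a profile of the form (\ref{Shape}) in which $s$ wins. This contradiction proves the Claim.
\end{proof}

\begin{remark} The lower bound on the number of voters cannot be reduced to five. With five voters and three alternatives, every contested profile has first-place counts $2,2,1$. Instant Runoff discards the alternative with one first place. It is then monotonic, since moving the winner to the top of a further ballot gives it a majority. It is not an agenda method, since each alternative can win a contested profile.
\end{remark}

\section{Independence of axioms}\label{Indep}

Theorem \ref{MainThm} fails if any one of its axioms is omitted.

\begin{proposition} For each axiom in Definition \ref{Axioms}, some resolute method satisfies the other two and is not an agenda method.
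\end{proposition}
\begin{proof} Order the alternatives alphabetically, beginning $a,b,c$. In the profiles below, any other alternatives are at the bottom of every ballot.

For mutual majority, take Plurality with alphabetical tiebreaking. It is monotonic and tail independent. Let $h$ voters rank $a$ first, and let the others be divided as evenly as possible between $b,c,a$ and $c,b,a$. Then $a$ wins, in violation of mutual majority.

For monotonicity, take Instant Runoff with alphabetical tiebreaking. It satisfies mutual majority. It is tail independent, since the part of a ballot below $x$ is not consulted until $x$ has been eliminated. With first-place counts $h,h,1$ assigned suitably, each of $a,b,c$ can win a contested profile. By Corollary \ref{Outsider}, this is not an agenda method.

For tail independence, note that the sets ranked on top by some majority are nested. Elect the alphabetically first member of the smallest such set $S$. Mutual majority is clear. If the winner $x$ is moved up, $S$ is still ranked on top by a majority, and no set omitting $x$ gains supporters. So the new smallest set lies within $S$ and contains $x$, and $x$ still wins. Now consider two contested profiles. If $h$ voters submit $b,c,a$, another $h$ submit $c,b,a$, and one ranks $a$ first, then $b$ wins. If $h$ voters submit $a,b,c$, another $h$ submit $b,a,c$, and one submits $c,b,a$, then $a$ wins although $b$ beats $a$. For an agenda method, the first profile would show that $b$ is not the outsider, and the second that it is.\end{proof}

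\section{Beyond resolute methods}\label{Beyond}

No agenda method treats the alternatives equally. It is natural to restore equality by a lottery. As usual, $p$ is \textit{anonymous} if permuting the voters does not change the outcome, and \textit{neutral} if permuting the alternatives permutes the outcome accordingly. Let $f_x$ be the number of $x$-voters.

\begin{corollary}\label{Neutral} For $|X|=3$, the anonymous and neutral methods satisfying the axioms of Definition \ref{Axioms} are exactly those of Proposition \ref{Three} with discarding probabilities
\[e_x=(1-t)\cdot\frac13+t\cdot\frac{h-f_x}{h-1}\qquad\text{for some fixed }t\in[0,1].\]
\end{corollary}
\begin{proof} The $e_x$ are values of $p$, so anonymity and neutrality hold just in case all $\lambda_i$ equal some $\lambda$ and all $\beta_x$ equal $(1+\lambda n)/3$. Put $t=\lambda(h-1)$. The condition $\beta_x\geq\lambda h$ becomes $t\leq1$.\end{proof}

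For $t=0$ we obtain a uniformly random agenda. For $t>0$ the method is not a fixed mixture of agenda methods, since its discarding probabilities depend on the votes. In all cases $e_x>0$ when $f_x<h$. This recovers Woodall's conclusion that ties cannot be made rare, and it identifies profiles in which they must occur, for any number of alternatives.

\begin{proposition} Let $p$ be anonymous and neutral and satisfy the axioms of Definition \ref{Axioms}. Suppose that in a contested profile there are three alternatives, any two of which have at least $h+2$ first places between them. Then no alternative wins with probability $1$.
\end{proposition}
\begin{proof} Suppose $p_v=1$. Choose two of the three alternatives, $x$ and $y$, that differ from $v$. Promote $v$ to second place for the $x$-voters and $y$-voters and to first place for everyone else, putting $\{x,y,v\}$ on top of every ballot. The result is a contested profile with $f_v\leq h-1$ and $p_v=1$. The restriction of $p$ to such top triples is anonymous and neutral and inherits the axioms. So $p_v\leq1-e_v<1$ by Corollary \ref{Neutral}, a contradiction.\end{proof}

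Our classification of lotteries is complete only for three alternatives.

\begin{question} Which methods, not necessarily resolute, satisfy the axioms of Definition \ref{Axioms} for four or more alternatives?
\end{question}

\section{Conclusion}\label{Concl}

Theorem \ref{MainThm} shows that a deterministic method can keep both guarantees of Instant Runoff and be monotonic, but only by fixing an agenda before the vote. Within every triple of alternatives, one is then designated in advance as unable to win without a majority of first places. The choice is therefore among accepting non-monotonicity, weakening one of the guarantees, fixing an agenda, and resorting to chance. We have not treated even electorates, where tied votes must also be classified. Nor do our results decide Woodall's separate question of whether monotonicity is compatible with proportional representation when several seats are filled.

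\appendix

\section{Weakening mutual majority}

One might hope to retain equal treatment and rare ties by protecting only coalitions somewhat larger than a bare majority. With three alternatives, Plurality already protects any coalition of more than two thirds of the voters that ranks a pair on top. We show that this cannot be improved.

Let $X=\{a,b,c\}$, and let a method be given for every odd $n$. Following Woodall (1997), call it \textit{discriminating} if the proportion of anonymous profiles in which no alternative has probability $1$ tends to zero as $n$ grows. The proof below begins from a nearly symmetric profile, in the manner of May (1952).

\begin{proposition}\label{Third} Suppose $p$ is anonymous, neutral, discriminating, monotonic, and tail independent. For every $\varepsilon>0$ and all sufficiently large $n$, an alternative with at most $(\frac13-\varepsilon)n$ first places has probability $0$.
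\end{proposition}

\begin{proof} Let $n_{xy}$ be the number of ballots beginning $x,y$. By anonymity and Lemma \ref{Promote}, $p_a$ is a nonincreasing function of the four numbers $n_{bc},f_b,n_{cb},f_c$.

Fix $0<\delta<\frac13$. We claim that for large $n$, $p_a=1$ whenever $f_b,f_c\leq(\frac13-\delta)n$. Put $k=\lfloor n/3\rfloor$ and $g=\lfloor\delta n/4\rfloor$. Consider the profiles in which every $f_x$ is $k$ or $k+1$ and $n_{ab}=n_{bc}=n_{ca}=k-2g$. This family is closed under cyclic permutation of $a,b,c$, so by neutrality $p_a>0$ in one of its members. In that member $n_{cb}\geq2g$. Hence $p_a>0$ in all profiles with
\[k-3g\leq n_{bc}\leq k-2g,\qquad g\leq n_{cb}\leq2g,\qquad k-g\leq f_b,f_c\leq k.\]
Since $n_{ab}$ can take any value from $0$ to $k$, there are at least $g^4k$ such anonymous profiles. This is a proportion of the total $\binom{n+5}{5}$ that is bounded away from zero. As $p$ is discriminating, for large $n$ one of them has $p_a=1$.

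For large $n$ we have $(\frac13-\delta)n\leq k-3g$. So $p_a=1$ whenever $f_b,f_c\leq(\frac13-\delta)n$ and $n_{cb}=0$. By neutrality, the same holds with $n_{bc}=0$ in place of $n_{cb}=0$. For these first-place counts, changing the second choices of the $c$-voters thus has no effect on $p_a$ when $n_{bc}=0$. By Lemma \ref{Additive}, it never has any effect. This proves the claim.

Now let $f_b\leq(\frac13-\varepsilon)n$, where we may assume $\varepsilon\leq\frac13$ and $f_a\geq f_c$. Then $f_b+f_c\leq(\frac23-\frac\varepsilon2)n$. Promote $b$ to first place on just enough of the $c$-voters' ballots to make $f_c\leq(\frac13-\frac\varepsilon5)n$. For large $n$ we still have $f_b\leq(\frac13-\frac\varepsilon5)n$. By the claim, $p_b=0$ in the new profile, and hence in the original one.\end{proof}

In particular, if slightly fewer than one third of the voters submit $b,c,a$ and equally many submit $c,b,a$, then $a$ wins, even though almost two thirds of the voters rank $a$ last.

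\end{document}
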